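\documentclass[a4paper,11pt]{amsart}
\usepackage{palatino}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand\M{{\mathcal M}}
\newcommand\OO{{\mathcal O}}
\newcommand\CC{{\mathbb C}}

\begin{document}

\title[The Gieseker-Petri locus for $g\leq 13$]{A short proof that the Gieseker-Petri locus is a divisor for $g\leq 13$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The curves of genus $g$ which carry a line bundle with non-injective Petri map form the Gieseker-Petri locus $GP_g\subset\M_g$. By work of Castorena and Lelli-Chiesa, this locus has pure codimension $1$ when $g\leq 13$. We give a short proof which treats all these genera at once. It rests on the extension of regular functions across subsets of codimension $2$.
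\end{abstract}
\maketitle

\section*{Introduction}
We work over $\CC$ and write $\M_g$ for the moduli space of smooth curves of genus $g\geq 3$. The local structure of the Brill-Noether varieties $W^r_d(C)$ of a curve $C$ at a line bundle $L$ is governed by the Petri map
$$
\mu_{0,L}:H^0(L)\otimes H^0(K_C\otimes L^{-1})\rightarrow H^0(K_C).
$$
Gieseker proved that on a general curve all these maps are injective (cf. \cite{Gi}). In other words, the Gieseker-Petri locus
$$
GP_g:=\{[C]\in\M_g\,\vert\,\ker\mu_{0,L}\neq 0\textrm{ for some line bundle }L\textrm{ on }C\}
$$
is a proper closed subset of $\M_g$. It is nonempty, as it contains the hyperelliptic curves, and it was conjectured to have pure codimension $1$. This was established by Castorena for $g\leq 8$ (cf. \cite{Ca1}, \cite{Ca2}) and by Lelli-Chiesa for $9\leq g\leq 13$ (cf. \cite{LC1}). Later Lelli-Chiesa found a component of codimension $2$ in genus $18$ (cf. \cite{LC2}). We give a new proof of the positive results:

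\begin{thm}\label{thm:main}
For $3\leq g\leq 13$, every irreducible component of $GP_g$ has codimension $1$ in $\M_g$.
\end{thm}

The proof in \cite{LC1} divides $GP_g$ according to the degree and dimension of the linear series involved, and examines the pieces genus by genus. Its main tool is a theorem of Bruno and Sernesi (cf. \cite{BS}), deduced from work of Steffen on degeneracy loci (cf. \cite{St}): if the Brill-Noether number is nonnegative, the locus where the Petri condition fails for a $g^r_d$ is divisorial away from the curves with a $g^{r+1}_d$. The other pieces are handled by means of results on Brill-Noether divisors and vanishing theta-nulls, the connectedness of Brill-Noether varieties, and the geometry of plane and space models. Pencils of degree $g-2$ in genus $12$ and $13$ require a long separate study of singular plane curves and their coverings.

We use none of this, and we do not decompose $GP_g$. Instead we fix a curve lying on no divisorial component of $GP_g$ and show that its Petri maps are injective. We say that $L$ has \emph{type} $(a,b)$ if $h^0(L)=a$ and $h^1(L)=b$, and we set
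$$
k(L):=\dim\ker\mu_{0,L}.
$$
The line bundles of type $(a,b)$ form the locus $W_{a,b}(C):=W^{a-1}_d(C)\setminus W^a_d(C)$, where $d=g-1+a-b$. Its tangent space at $L$ is the annihilator of the image of $\mu_{0,L}$ (cf. \cite[Ch.~IV, Prop.~4.2]{ACGH}), so that
\begin{equation}\label{eq:tangent}
\dim_LW_{a,b}(C)\leq g-ab+k(L).
\end{equation}
In the first section we prove the following criterion, which holds in every genus:

\begin{thm}\label{thm:criterion}
Assume that $[C]\in\M_g$ lies on no divisorial component of $GP_g$. If $L$ is a line bundle of type $(a,b)$ on $C$ with $k(L)>0$, then
$$
\dim_LW_{a,b}(C)\geq g-ab+2.
$$
In particular, $k(L)\geq 2$.
\end{thm}

The closest earlier result is that of Bruno and Sernesi, and the idea of exploiting the positivity of the dual of the source of $\mu_{0,L}$ comes from their paper. They need this source to be a vector bundle over a proper family, which is why they exclude curves with a $g^{r+1}_d$. We let its dimension jump. We view a tensor as a section $t(x,y)$ on $C\times C$, and use the product $t(x,y)\,t(y,x)$ in place of ampleness and of Steffen's theorem. Such products are familiar from the theory of the Szeg\H{o} kernel (cf. \cite[Ch.~II]{Fa}, \cite{BB}).

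In the second section we deduce Theorem \ref{thm:main} by looking at a line bundle with $k(L)>0$ for which $a+b$ is minimal. Two of the devices used there are known. Base points are added to pencils in a similar way in \cite[\S1]{LC1}, and the kernel of the Petri map is intersected with a variety of tensors of small rank in \cite[\S2]{LC2}.

Besides Gieseker's theorem and \eqref{eq:tangent}, we need only two facts from Brill-Noether theory. The first is the determinantal bound: in the relative Picard variety of a family of curves over a smooth base, each component of the locus of line bundles of type $(a,b)$ has codimension at most $ab$ (cf. \cite[Ch.~XXI, \S3]{ACG}). The second is the Base Point Free Pencil Trick: if a $2$-dimensional space $V\subset H^0(A)$ generates the line bundle $A$, then for any line bundle $F$ the kernel of $V\otimes H^0(F)\to H^0(A\otimes F)$ is isomorphic to $H^0(F\otimes A^{-1})$ (cf. \cite[p.~126]{ACGH}).

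\section{A criterion valid in every genus}
In this section we prove Theorem \ref{thm:criterion}. Let $\mathcal C\to S$ be a family of smooth curves of genus $g$ over a smooth irreducible variety. We assume that it has a section $\sigma$ and that its Hodge bundle is trivial, so that all the spaces $H^0(K_{C_s})$ are identified with one vector space $H$ of dimension $g$. We fix a degree $d$ and denote by $P\to S$ the relative Picard variety of degree $d$. It is smooth and proper of relative dimension $g$, and there is a Poincar\'e bundle on $\mathcal C\times_SP$.

We collect the sources of all the Petri maps in one space:
$$
Z:=\{(s,L,t)\,\vert\,(s,L)\in P,\ t\in H^0(L)\otimes H^0(K_{C_s}\otimes L^{-1})\}.
$$
To give $Z$ an algebraic structure, take $D=n\sigma$ with $n\gg0$. The spaces
$$
H^0(L(D))\otimes H^0(K_{C_s}\otimes L^{-1}(D))
$$
are the fibers of a vector bundle $\mathcal E$ on $P$. Restricting the first or the second factor to $D$ defines two maps of vector bundles, and $Z$ is the closed subset of $\mathcal E$ on which both vanish. We give it the reduced structure and abbreviate $(s,L,t)$ to $t$. A subscript $U$ will denote the part lying over an open set $U\subset S$.

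For $t=\sum_iu_i\otimes v_i$ we define
\begin{align*}
\mu&:Z\to S\times H, & \mu(t)&:=(s,\mu_{0,L}(t))=\Big(s,\sum_iu_iv_i\Big),\\
q&:Z\to H\otimes H, & q(t)&:=\sum_{i,j}u_iv_j\otimes u_jv_i.
\end{align*}
These are morphisms, since the same formulas define morphisms on all of $\mathcal E$ once $H$ is enlarged to $H^0(K_{C_s}(2D))$.

\begin{lem}\label{lem:maps}
The maps $q$ and $\mu$ have the following properties.
\begin{enumerate}
\item[(i)] If $t\neq0$, then $q(t)\neq0$, and only finitely many points of $Z$ lying over the same $s\in S$ are mapped to $q(t)$.
\item[(ii)] If $U\subset S$ is an open set parametrizing curves outside $GP_g$, then the map $\mu:Z_U\to U\times H$ is proper.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Regard $t$ as a section of $L\boxtimes(K_{C_s}\otimes L^{-1})$ and $q(t)$ as a section of $K_{C_s}\boxtimes K_{C_s}$ on the irreducible surface $C_s\times C_s$. Then
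$$
q(t)(x,y)=t(x,y)\,t(y,x).
$$
Hence $q(t)\neq0$ and $0\leq\mathrm{div}(t)\leq\mathrm{div}(q(t))$. Given $q(t)$, this leaves finitely many possibilities for $\mathrm{div}(t)$. The latter determines $L$, by restriction to $C_s\times\{y\}$ for a general $y$, and it determines $t$ up to a scalar. As $q(\lambda t)=\lambda^2q(t)$, the scalar is determined up to sign.

(ii) Let $\mathbb P(\mathcal E\oplus\OO_P)$ be the bundle of lines in $\mathcal E\oplus\OO_P$. The set
$$
\{([t:\lambda],\omega)\in\mathbb P(\mathcal E\oplus\OO_P)_U\times H\,\vert\,t\in Z,\ \mu_{0,L}(t)=\lambda\omega\}
$$
is closed, hence proper over $U\times H$. It has no point with $\lambda=0$, because the Petri maps over $U$ are injective. Setting $\lambda=1$ identifies it with $Z_U$, and its projection to $U\times H$ with $\mu$.
\end{proof}

The next lemma shows that the injectivity of the Petri map survives specialization across a subset of codimension $2$.

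\begin{lem}\label{lem:hartogs}
Let $U\subset S$ be an open set parametrizing curves outside $GP_g$, and assume that $S\setminus U$ has codimension at least $2$. Let $T\subset Z$ be an irreducible closed subvariety, stable under scalar multiplication, such that $T_U\neq\emptyset$ and $\dim T\geq\dim S+g$. Then $\mu_{0,L}(t)\neq0$ for every $(s,L,t)\in T$ with $t\neq0$.
\end{lem}
\begin{proof}
Suppose that some $t_0\in T$ is nonzero and lies in the kernel of its Petri map. Then a general $t\in T$ is nonzero and lies over $U$, so $\mu(t)=(s,\omega)$ with $\omega\neq0$. By Lemma \ref{lem:maps}, the fiber of $\mu$ over $(s,\omega)$ is complete and is mapped by $q$ to an affine space with finite fibers. It is therefore finite. Thus $\mu:T\to S\times H$ is generically finite, and it is dominant because $\dim T\geq\dim(S\times H)$.

Since $q(t_0)\neq0$, some coordinate $\varphi$ of $q$ satisfies $\varphi(t_0)\neq0$. We view $\varphi$ as a regular function on $T$ and consider its minimal equation over the function field of $S\times H$:
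\begin{equation}\label{eq:minimal}
\varphi^m+c_1\varphi^{m-1}+\cdots+c_m=0.
\end{equation}
As $T_U\to U\times H$ is proper, $\varphi$ is integral over the coordinate ring of every nonempty affine open subset of $U\times H$. These rings are integrally closed, so the $c_i$ are regular on $U\times H$. The complement of $U\times H$ in the smooth variety $S\times H$ has codimension at least $2$. Hence the $c_i$ are regular on $S\times H$, and \eqref{eq:minimal} holds at every point of $T$.

It follows that $\varphi$ takes at most $m$ values on any fiber of $\mu\vert_T$. But the line $\CC t_0\subset T$ lies in a single fiber, and $\varphi(\lambda t_0)=\lambda^2\varphi(t_0)$ takes infinitely many values. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Using an \'etale chart of the moduli stack, we choose a family $\mathcal C\to S$ as above such that $C=C_{s_0}$ for some $s_0\in S$, the dimension of $S$ is $3g-3$, and $S\to\M_g$ has finite fibers. We remove from $S$ the preimages of the divisorial components of $GP_g$. Since $GP_g\neq\M_g$, the preimage $\Delta\subset S$ of $GP_g$ now has codimension at least $2$. Set $U:=S\setminus\Delta$ and $d:=\deg L$.

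Let $W$ be an irreducible component, passing through $(s_0,L)$, of the locally closed subset of $P$ formed by the line bundles of type $(a,b)$. The determinantal bound gives
$$
\dim W\geq\dim S+g-ab.
$$
The part of $Z$ lying over $W$ is a vector bundle of rank $ab$. Its closure $T$ is irreducible, stable under scalars and of dimension at least $\dim S+g$, and it contains $\ker\mu_{0,L}\neq0$. Lemma \ref{lem:hartogs} forces $T_U=\emptyset$, which means that $W$ maps into $\Delta$. By the theorem on the dimension of fibers,
$$
\dim_LW_{a,b}(C)\geq\dim W-\dim\Delta\geq g-ab+2.
$$
The last assertion follows from \eqref{eq:tangent}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
From now on we work on a single curve $C$. We need two ways of passing from one line bundle with non-injective Petri map to another.

\begin{lem}\label{lem:pencil}
If $\ker\mu_{0,L}$ contains a nonzero tensor of rank at most $2$, then $C$ carries a line bundle $L'$ with $k(L')=1$.
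\end{lem}
\begin{proof}
A product of nonzero sections is nonzero, so the tensor has rank exactly $2$. Write it as $u_1\otimes v_1+u_2\otimes v_2$, and let $A\subset L$ be the subsheaf generated by $u_1$ and $u_2$. The Base Point Free Pencil Trick gives $H^0(K_C\otimes L^{-1}\otimes A^{-1})\neq0$, and hence
$$
h^0(A)\geq2,\qquad h^0(K_C\otimes A^{-2})\geq1.
$$
Replace $A$ by a line bundle of minimal degree satisfying these two inequalities. For every $p\in C$ the bundle $A(-p)$ satisfies the second one, so $h^0(A(-p))\leq1$. Thus $\vert A\vert$ is a base point free pencil.

Set $n:=h^0(K_C\otimes A^{-2})$, and note that $h^0(K_C\otimes A^{-1})\geq n$. A general effective divisor $E$ of degree $n-1$ imposes independent conditions on the sections of both these bundles. By Riemann-Roch, $L':=A(E)$ satisfies $H^0(L')=H^0(A)$. A second application of the Base Point Free Pencil Trick gives
$$
k(L')=h^0(K_C\otimes A^{-2}(-E))=1.
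$$
\end{proof}

\begin{lem}\label{lem:descent}
Let $L$ have type $(a,b)$ with $3\leq a\leq b$. If $k(L)\geq a-1$ and $K_C\otimes L^{-1}$ is base point free, then there is a point $p\in C$ such that $L(p)$ has type $(a,b-1)$ and $k(L(p))>0$.
\end{lem}
\begin{proof}
Set $M:=K_C\otimes L^{-1}$, and let $N$ be the kernel of the sheaf map $H^0(L)\otimes M\to K_C$. It is a vector bundle of rank $a-1$ with $H^0(N)=\ker\mu_{0,L}$. Since $\deg M=g-1+b-a\geq g-1$, we have
$$
\deg N\geq a\deg M-(2g-2)\geq(a-2)(g-1)>0.
$$
Therefore $a-1$ linearly independent sections of $N$ cannot trivialize it, and some nontrivial linear combination $t$ of them vanishes at a point $p$. This means that $t\in H^0(L)\otimes H^0(M(-p))$.

As $p$ is not a base point of $M$, the bundle $L(p)$ has type $(a,b-1)$ by Riemann-Roch. Its Petri map is the restriction of $\mu_{0,L}$ to $H^0(L)\otimes H^0(M(-p))$, and so it vanishes on $t$.
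\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g\leq13$ and suppose that some $[C]\in GP_g$ lies on no divisorial component of $GP_g$. By Theorem \ref{thm:criterion} and Lemma \ref{lem:pencil}, no Petri map on $C$ vanishes on a nonzero tensor of rank at most $2$. For $a,b\geq2$, the tensors of rank at most $2$ form a closed cone of codimension $(a-2)(b-2)$ in $\CC^a\otimes\CC^b$, and this cone meets every linear subspace of dimension greater than $(a-2)(b-2)$ outside the origin. Together with \eqref{eq:tangent}, this shows that every line bundle $L$ on $C$ of type $(a,b)$ with $a,b\geq 2$ satisfies
\begin{equation}\label{eq:bounds}
k(L)\leq(a-2)(b-2),\qquad 0\leq\dim_LW_{a,b}(C)\leq g+4-2(a+b).
\end{equation}
Since $g\leq13$, all such line bundles have $a+b\leq8$.

Among the line bundles with $k(L)>0$, choose one whose type $(a,b)$ has $a+b$ minimal. Exchanging $L$ with $K_C\otimes L^{-1}$ if necessary, we may assume $2\leq a\leq b$. Theorem \ref{thm:criterion} and \eqref{eq:bounds} give $2\leq k(L)\leq(a-2)(b-2)$, so
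$$
(a,b)\in\{(3,4),(3,5),(4,4)\}.
$$

We claim that $L$ can be chosen so that $K_C\otimes L^{-1}$ is base point free. If $p$ is a base point, then $L(p)$ has type $(a+1,b)$, which is impossible when $a+b=8$. There remains the type $(3,4)$. The bundles $L'\in W_{3,4}(C)$ for which $K_C\otimes L'^{-1}$ has a base point lie in the image of $W_{4,4}(C)\times C$ under the map $(A,p)\mapsto A(-p)$. By \eqref{eq:bounds}, this image is empty or has dimension at most $g-11$. On the other hand, Theorem \ref{thm:criterion} provides a component of $W_{3,4}(C)$ of dimension at least $g-10$, and every $L'$ in it has $k(L')\geq2$ by \eqref{eq:tangent}. Replacing $L$ by a general point of this component proves the claim.

Finally, $k(L)\geq a-1$. For $a=3$ this is the inequality $k(L)\geq2$, while for $a=b=4$ we have $k(L)\geq16-g\geq3$. Lemma \ref{lem:descent} now yields a line bundle of type $(a,b-1)$ with non-injective Petri map, contradicting the minimality of $a+b$.
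\end{proof}

\begin{rem}
The inequality of Theorem \ref{thm:criterion} is sharp. The curves of genus $18$ constructed in \cite{LC2} lie on no divisorial component of $GP_{18}$ and carry a unique $g^3_{16}$. This is an isolated line bundle of type $(4,5)$ with non-injective Petri map, and here $g-ab+2=0$.
\end{rem}

\end{document}
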